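\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\1}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Gaussian maxima and the critical SK variance]{Short Proofs of Sharp Moderate Deviations for Gaussian Maxima and of the Critical SK Free-Energy Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G15, 82B44; Secondary 60F10, 60K35}
\keywords{Gaussian maxima, Gaussian convexity, Sherrington--Kirkpatrick model, critical temperature, cavity method}

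\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Y.~Chen \cite{YChen}. The first concerns the maximum $M$ of $N$ jointly Gaussian centered variables of variance at most one. If $\E M\ge\alpha\sqrt{\log N}$ with $0<\alpha<\sqrt2$, and $0<\kappa\le 2/\alpha-\alpha$, then
\[
\Pbb\bigl(M\ge \E M+\kappa\sqrt{\log N}\bigr)\le N^{-\kappa^2/(2-\alpha^2)},
\]
with no error term in the exponent.

The second, first proved by Du and Huang \cite{DH}, states that the free energy of the critical Sherrington--Kirkpatrick model has variance $\frac16\log N+O(1)$. We obtain both the upper and the lower bound from one cavity interpolation, carried out with the disorder weighted by the partition function and by its inverse. The proof needs no random matrix theory, spherical model, information percolation or random graph estimates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

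The maximum of a Gaussian vector and the free energy of a spin glass are both convex functions of independent Gaussian variables. For such a function $\Psi$, a theorem of W.-K.~Chen \cite{WKChen} says that $\lambda^{-1}\log\E e^{\lambda\Psi}$ is convex in $\lambda$, so a few exponential moments constrain all the others. Y.~Chen \cite{YChen} recently used Gaussian convexity to prove a sharp result in each of these two settings. Here we give simpler proofs of both. Besides the convexity theorem, whose short proof we recall, we use only Gaussian integration by parts and elementary inequalities.

\textbf{Gaussian maxima.}
Let $(X_1,\dots,X_N)$ be a centered Gaussian vector with $\Var(X_i)\le1$, and put $M=\max_iX_i$. Gaussian concentration bounds the probability that $M\ge\E M+\kappa\sqrt{\log N}$ by $N^{-\kappa^2/2}$. Ding, Eldan and Zhai \cite{DEZ} improved this exponent when $\E M$ is of order $\sqrt{\log N}$, and asked for its best value. The answer $\kappa^2/(2-\alpha^2)$ was found in \cite{YChen}, where an equicorrelated field shows that it cannot be increased. We prove the bound in the following form.

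\begin{theorem}\label{thm:max}
Let $N\ge2$, $\alpha\in(0,\sqrt2)$ and $0<\kappa\le2/\alpha-\alpha$. If $\E M\ge\alpha\sqrt{\log N}$, then
\[
\Pbb\bigl(M\ge \E M+\kappa\sqrt{\log N}\bigr)\le N^{-\kappa^2/(2-\alpha^2)}.
\]
\end{theorem}

Theorem~1 of \cite{YChen} has an extra $o(1)$ in the exponent. In place of our restriction on $\kappa$ it assumes $\E M+\kappa\sqrt{\log N}\le\sqrt{2\log N}$. That assumption forces $\alpha+\kappa\le\sqrt2<2/\alpha$, so Theorem~\ref{thm:max} contains it.

\begin{remark}
The proof in \cite{YChen} draws a chord under the Gaussian quantile function of $M$, which is concave by Ehrhard's inequality \cite{Ehr}. We keep the idea of a chord and apply it to the normalized logarithmic moment generating function. Medians and Mills ratio estimates are then unnecessary.
\end{remark}

\textbf{Critical SK free energy.}
Let $\Sigma_N=\{-1,+1\}^N$ and let $(g_{ij})_{i,j\le N}$ be independent standard Gaussian variables. The Hamiltonian, partition function and free energy of the Sherrington--Kirkpatrick model \cite{SK} are
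\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j=1}^Ng_{ij}\sigma_i\sigma_j,\qquad
Z_N(\beta)=\sum_{\sigma\in\Sigma_N}e^{\beta H_N(\sigma)},\qquad
F_N(\beta)=\log Z_N(\beta).
\]
The covariance of $H_N$ is $NR^2$, where $R(\sigma,\tau)=N^{-1}\sum_i\sigma_i\tau_i$ is the overlap. The phase transition occurs at $\beta_c=1/\sqrt2$.

The critical variance $\frac16\log N+O(1)$ was predicted in \cite{Asp,PR}. Chen and Lam \cite{CL} proved the upper bound $O(\log^2N)$. Schertzer \cite{Sch} used the convexity theorem to lower it to $\frac14\log N+O(1)$, and also showed that the variance diverges. Dey and Kang \cite{DK} obtained the predicted value at distance of order $N^{-1/3}$ below $\beta_c$.

Du and Huang \cite{DH} settled the critical case by comparison with the spherical model and random matrix estimates. They also proved a central limit theorem and sharp overlap bounds, which we do not recover. A second proof of the variance formula was given in \cite{YChen}. Later, Tierz \cite{Tierz} bounded the variance by the logarithm of the susceptibility, which gives the sharp upper bound once the overlap estimate of \cite{DH} is supplied.

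\begin{theorem}\label{thm:SK}
There is a universal constant $C$ such that, for all $N\ge1$,
\[
\Bigl|\Var\bigl(F_N(\beta_c)\bigr)-\frac16\log N\Bigr|\le C.
\]
\end{theorem}

Put $L=Z_N(\beta_c)/\E Z_N(\beta_c)$. Following \cite{YChen}, we use convexity to reduce the theorem to an entropy bound and a negative moment bound, here
\begin{equation}\label{eq:goals}
\E[L\log L]\le\frac1{12}\log N+C,\qquad \log\E L^{-1}\ge\frac16\log N-C.
\end{equation}
In \cite{YChen}, the entropy is controlled through the information-percolation inequality of \cite{AB} and the susceptibility of the critical random graph \cite{JS}. The negative moment, of order $-2$ there, is controlled through the spherical model, a contour integral, the GOE soft edge limit and Mehta's integral.

We replace all of these inputs by one cavity computation. The two quantities in \eqref{eq:goals} are integrals over the temperature of the mean squared overlap, with the disorder weighted by $L$ and by $L^{-1}$ respectively. For the weight $L$, we add a small random field and keep the cubic term of the cavity equation. This gives a Riccati inequality in the field strength, whose solution would blow up if the overlap were much larger than $N^{-1/3}$. For the weight $L^{-1}$, we test the cavity equation against the overlap truncated at $N^{-1/3}$. The error is then controlled by the second moment itself, so no a priori overlap estimate is needed.

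\begin{remark}
The cavity interpolation is Talagrand's \cite[Chapter~1]{TalI}. Its expansion up to the cubic term is used near criticality in \cite{DK}. The weight $L$ produces the planted model, in which the cavity method was developed by El Alaoui, Krzakala and Jordan \cite{EKJ}. Weak side information is a standard way to control overlaps in that setting \cite{Mon,BM}, and differential inequalities in an auxiliary field are classical in percolation \cite{AiBa}. A precursor of our lower bound is Chatterjee's inequality $\E\la|R|^3\ra\ge c/N$ for the unweighted critical model \cite[Proposition~11.7.6]{TalII}. What we believe to be new is the Riccati proof of Proposition~\ref{prop:upper}, whose conclusion \cite{YChen} reaches by percolation, and the truncation argument of Proposition~\ref{prop:lower}.
\end{remark}

Section~\ref{sec:max} recalls the convexity theorem and proves Theorem~\ref{thm:max}. Section~\ref{sec:SK} sets up the cavity computation and proves Theorem~\ref{thm:SK}, with the upper bound in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

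\section{Moderate deviations of the maximum}\label{sec:max}

\begin{lemma}[W.-K.~Chen {\cite[Theorem~1]{WKChen}}]\label{lem:convex}
Let $G$ be a standard Gaussian vector in $\R^d$ and let $\Psi:\R^d\to\R$ be convex and Lipschitz. Set $\K(\lambda)=\lambda^{-1}\log\E e^{\lambda\Psi(G)}$ for $\lambda\ne0$, and $\K(0)=\E\Psi(G)$. Then $\K$ is smooth and convex on $\R$, and $\K'(0)=\frac12\Var\Psi(G)$.
\end{lemma}

\begin{proof}
We recall the known stochastic control argument; see \cite{AC,WKChen}. The cumulant expansion gives smoothness at $0$ and the value of $\K'(0)$, so it suffices to prove convexity on each open half-line. For a standard Brownian motion $W$ in $\R^d$ and Lipschitz $f$, the Bou\'e--Dupuis formula \cite{BD,Ust} states that
\[
\log\E e^{f(W_1)}=\sup_u\E\Bigl[f\Bigl(W_1+\int_0^1u\Bigr)-\frac12\int_0^1|u|^2\Bigr],
\]
where $u$ ranges over the progressively measurable processes with $\E\int_0^1|u|^2<\infty$. Take $f=\lambda\Psi$, and replace $u$ by $\lambda u$ when $\lambda>0$. This gives
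\[
\K(\lambda)=
\begin{cases}
\sup_u\E\bigl[\Psi\bigl(W_1+\lambda\int_0^1u\bigr)-\frac\lambda2\int_0^1|u|^2\bigr],&\lambda>0,\\[1ex]
\inf_u\E\bigl[\Psi\bigl(W_1+\int_0^1u\bigr)+\frac1{2|\lambda|}\int_0^1|u|^2\bigr],&\lambda<0.
\end{cases}
\]
The first line is a supremum of convex functions of $\lambda$. The second is the infimum over $u$ of a jointly convex function of $(u,\lambda)$. Both are therefore convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Apply Lemma~\ref{lem:convex} to $M$, which is a maximum of linear functions of a standard Gaussian vector. Write $\ell=\sqrt{\log N}$. Since $e^{\lambda M}\le\sum_ie^{\lambda X_i}$, we have $\K(\lambda)\le\ell^2/\lambda+\lambda/2$ for $\lambda>0$. Also $\K(0)=\E M\ge\alpha\ell$. Put $\lambda_0=2\ell/\alpha$. For $0<\lambda\le\lambda_0$, convexity gives
\[
\log\E e^{\lambda(M-\E M)}
\le\lambda^2\,\frac{\K(\lambda_0)-\K(0)}{\lambda_0}
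\le\lambda^2\Bigl(\frac{\alpha^2}4+\frac12-\frac{\alpha^2}2\Bigr)
=\frac{2-\alpha^2}4\,\lambda^2.
\]
The choice $\lambda=2\kappa\ell/(2-\alpha^2)$ is allowed because $\kappa\le2/\alpha-\alpha$. Markov's inequality now yields $\Pbb(M\ge\E M+\kappa\ell)\le e^{-\kappa^2\ell^2/(2-\alpha^2)}$.
\end{proof}

\section{Fluctuations of the critical SK free energy}\label{sec:SK}

Throughout, $\delta=N^{-1/3}$, and $C$ denotes a positive universal constant that may change from line to line. For $0\le t\le1$, let
\[
L_t=\frac{Z_N(\beta_c\sqrt t)}{\E Z_N(\beta_c\sqrt t)},\qquad B(t)=\E[L_t\log L_t].
\]
The following consequences of convexity appear in \cite{YChen}, with a different negative moment.

\begin{lemma}\label{lem:reduction}
We have
\begin{equation}\label{eq:sandwich}
\log\E L_1^{-1}-B(1)\le\frac12\Var\bigl(F_N(\beta_c)\bigr)\le B(1),
\end{equation}
and $B(t)\le-\frac14\log(1-t)$ for $0\le t<1$.
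\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:convex} to $\log L_t$, a convex Lipschitz function of $(g_{ij})$. Then $\K(1)=0$ and $\K'(1)=B(t)$. For $t=1$, the inequalities
\[
\K(1)-\K'(1)-\K(-1)\le\K(0)-\K(-1)\le\K'(0)\le\K'(1)
\]
give \eqref{eq:sandwich}. For $t<1$, convexity gives $B(t)\le\K(2)-\K(1)=\frac12\log\E L_t^2$. With $\sigma,\tau$ independent and uniform on $\Sigma_N$ and $z$ standard Gaussian,
\[
\E L_t^2=\E e^{tNR(\sigma,\tau)^2/2}=\E\cosh^N\bigl(z\sqrt{t/N}\bigr)\le\E e^{tz^2/2}=(1-t)^{-1/2}.\qedhere
\]
\end{proof}

We next introduce the weighted averages. A \emph{kernel} is a symmetric positive semidefinite function on $\Sigma_N\times\Sigma_N$. Given a kernel $c$, let $X$ be a centered Gaussian field with covariance $c$, and put
\[
w(\sigma)=2^{-N}e^{X(\sigma)-c(\sigma,\sigma)/2},\qquad L=\sum_\sigma w(\sigma).
\]
Let $\la\cdot\ra$ denote the average over independent replicas $\sigma^1,\sigma^2,\dots$ drawn from $w/L$. For a kernel $T$, write $T_{ab}=T(\sigma^a,\sigma^b)$. For $n\in\{1,-1\}$ and a function $f$ of finitely many replicas, define
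\[
\mu(f)=\E\bigl[L^n\la f\ra\bigr].
\]
Since $\E L=1$, the measure $\mu$ is a probability when $n=1$.

\begin{lemma}\label{lem:derivative}
Let $c,T$ be kernels, and let $\mu_s$ and $L$ correspond to $c+sT$, $s\ge0$. If $f$ depends on $k\ge0$ replicas, then
\begin{equation}\label{eq:derivative}
\frac d{ds}\mu_s(f)=\mu_s\Bigl(f\cdot\Bigl[\sum_{a<b\le k}T_{ab}+(n-k)\sum_{a\le k}T_{a,k+1}+\binom{n-k}2T_{k+1,k+2}\Bigr]\Bigr),
\end{equation}
where $\binom x2=x(x-1)/2$. Moreover, $\frac d{ds}\E[L\log L]=\frac12\E[L\la T_{12}\ra]$.
\end{lemma}

\begin{proof}
Let $\Phi$ be smooth, with $\Phi$ and its first two derivatives bounded by polynomials in the $w(\sigma)^{\pm1}$. Gaussian integration by parts gives
\[
\frac d{ds}\E\Phi(w)=\frac12\sum_{\sigma,\tau}T(\sigma,\tau)\,\E\Bigl[w(\sigma)w(\tau)\frac{\partial^2\Phi}{\partial w(\sigma)\partial w(\tau)}\Bigr],
\]
since the first-order terms cancel against the normalization of $w$. Apply this to
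\[
\Phi=L^{n-k}\sum_{\sigma^1,\dots,\sigma^k}f(\sigma^1,\dots,\sigma^k)\,w(\sigma^1)\cdots w(\sigma^k).
\]
The three terms of \eqref{eq:derivative} arise when zero, one or two derivatives fall on $L^{n-k}$. For the last claim, take $\Phi=L\log L$.
\end{proof}

From now on, $\mu$ and $L$ refer to the kernel
\[
c_{t,h}=N\bigl(tR^2/2+hR\bigr),\qquad 0\le t\le1,\quad 0\le h\le\delta^2.
\]
This is the SK model at inverse temperature $\beta_c\sqrt t$ with independent Gaussian external fields of variance $h$. For $h=0$ we may take $L=L_t$. To separate the last spin, set
\[
\eps_a=\sigma_N^a,\qquad \rho_{ab}=R_{ab}-\frac{\eps_a\eps_b}N,\qquad Q_{ab}=t\rho_{ab}+h.
\]
Symmetry among the sites gives, for every function $\psi$,
\begin{equation}\label{eq:symmetry}
\mu\bigl(\eps_1\eps_2\,\psi(R_{12})\bigr)=\mu\bigl(R_{12}\,\psi(R_{12})\bigr).
\end{equation}
We have $\la R_{12}\ra=N^{-1}\sum_i\la\sigma_i\ra^2$ and $\la R_{12}^2\ra=N^{-2}\sum_{i,j}\la\sigma_i\sigma_j\ra^2$. The same formulas hold for $\rho_{12}$ with the index $N$ omitted. Hence
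\begin{equation}\label{eq:basic}
0\le\la\rho_{12}\ra\le\la R_{12}\ra,\qquad \la\rho_{12}^2\ra\le\la R_{12}^2\ra,\qquad \la R_{12}^2\ra\ge1/N.
\end{equation}

\begin{lemma}[Cavity expansion]\label{lem:cavity}
For $n=\pm1$ and every bounded function $\varphi$,
\begin{equation}\label{eq:cavity1}
\bigl|\mu\bigl((\eps_1\eps_2-Q_{12})\varphi(\rho_{12})\bigr)\bigr|\le C\|\varphi\|_\infty\,\mu(Q_{12}^2).
\end{equation}
For $n=1$,
\begin{equation}\label{eq:cavity2}
\bigl|\mu(\eps_1\eps_2Q_{12})-\mu(Q_{12}^2)+\mu(Q_{12}Q_{13}Q_{23})\bigr|\le C\mu(Q_{12}^4).
\end{equation}
\end{lemma}

\begin{proof}
Write $c_{t,h}=c+T$, where $c=N(t\rho^2/2+h\rho)+t/(2N)$ and $T_{ab}=\eps_a\eps_bQ_{ab}$. Both are kernels. Let $\mu_s$ correspond to $c+sT$ for $0\le s\le1$, so that $\mu_1=\mu$. We make two observations about \eqref{eq:derivative}, which we apply only to a bounded number of replicas.

(i) Since $|T_{ab}|\le2$, every $f\ge0$ satisfies $|\partial_s\mu_s(f)|\le C\mu_s(f)$, and so $\mu_s(f)\le C\mu(f)$. Each differentiation inserts one factor $T_{ab}$ with $a\ne b$. Suppose that $|f|$ is at most $A$ times a product of $p$ factors $|Q_{ab}|$ with $a\ne b$. The arithmetic--geometric mean inequality then gives
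\[
|\partial_s^j\mu_s(f)|\le CA\,\mu\bigl(|Q_{12}|^{p+j}\bigr),\qquad p+j\le4.
\]

(ii) The kernel $c$ does not involve the last spin. So under $\mu_0$ the $\eps_a$ are independent uniform signs, independent of the other spins. Let $f$ depend only on those other spins, and let $I$ be a set of replica indices. Then $\mu_0(f\prod_{a\in I}\eps_a)=0$ unless $I$ is empty. The derivative of $\mu_s(f\prod_{a\in I}\eps_a)$ at $s=0$ equals $\mu_0(fQ_{ab})$ if $I=\{a,b\}$ has two elements, and vanishes otherwise.

For $f=(\eps_1\eps_2-Q_{12})\varphi(\rho_{12})$, (ii) shows that the value and the derivative of $\mu_s(f)$ at $s=0$ add up to zero. Taylor's formula and (i), with $p=0$ and $j=2$, give \eqref{eq:cavity1}.

Now let $n=1$. For $k=2$ the bracket in \eqref{eq:derivative} is $T_{12}-T_{13}-T_{23}+T_{34}$, so
\[
\partial_s\mu_s(T_{12})=\mu_s\bigl(Q_{12}^2-2\eps_2\eps_3Q_{12}Q_{13}+\eps_1\eps_2\eps_3\eps_4Q_{12}Q_{34}\bigr).
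\]
By (ii), the value and first two derivatives of $\mu_s(T_{12})$ at $s=0$ are $0$, $\mu_0(Q_{12}^2)$ and $-2\mu_0(Q_{12}Q_{13}Q_{23})$. By (i),
\[
\mu(T_{12})=\mu_0(Q_{12}^2)-\mu_0(Q_{12}Q_{13}Q_{23})+O\bigl(\mu(Q_{12}^4)\bigr).
\]
In both terms on the right we may replace $\mu_0$ by $\mu$ with an error of the same order. For the second term this is (i) with $j=1$. For the first it is (i) with $j=2$, because $\partial_s\mu_s(Q_{12}^2)$ vanishes at $s=0$ by (ii).
\end{proof}

\subsection{Proof of the upper bound}\label{sec:upper}

In this subsection $n=1$. Our aim is the following overlap estimate.

\begin{proposition}\label{prop:upper}
For $0\le t\le1$ and $h=0$, we have $\mu(R_{12}^2)\le C\delta^2$.
\end{proposition}

Take two kernels, written as $S(\sigma,\tau)=\xi(\sigma)\cdot\xi(\tau)$ and $T(\sigma,\tau)=\eta(\sigma)\cdot\eta(\tau)$ with vector-valued $\xi,\eta$. In the setting of Lemma~\ref{lem:derivative},
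\begin{equation}\label{eq:square}
\frac d{ds}\mu_s(S_{12})=\mu_s\bigl(S_{12}(T_{12}-T_{13}-T_{23}+T_{34})\bigr)
=\E\Bigl[L\,\bigl\|\la\xi\otimes\eta\ra-\la\xi\ra\otimes\la\eta\ra\bigr\|^2\Bigr],
\end{equation}
where $\|\cdot\|$ is the Frobenius norm. In particular, $\mu(R_{12}^2)$ is nondecreasing in $t$ and in $h$. It therefore suffices to treat $t=1$. Fix this value and write
\[
\chi=\chi(h)=\mu(R_{12}^2),\qquad m=\la R_{12}\ra\ge0,\qquad q=q(h)=\E[Lm].
\]

\begin{lemma}\label{lem:cubic}
For $0\le h\le\delta^2$, we have $\E[Lm^3]\le C(\delta^3+\delta\chi)$.
\end{lemma}

\begin{proof}
We begin with a crude bound on the fourth moment. For uniform independent configurations, Chernoff's bound shows that the overlap equals $r$ with probability at most $e^{-N(r^2/2+r^4/12)}$. By Cauchy--Schwarz and $\E[w(\sigma)w(\tau)]=4^{-N}e^{c_{1,h}(\sigma,\tau)}$,
\[
\mu\bigl(\1_{\{R_{12}^2>\delta\}}\bigr)^2\le\E\bigl[L^2\la\1_{\{R_{12}^2>\delta\}}\ra\bigr]\le(N+1)\sup_{r^2>\delta}e^{N(h|r|-r^4/12)}.
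\]
If $r^2>\delta$, then $h|r|\le\delta^{1/2}r^4$. So for large $N$ the right side is at most $(N+1)e^{-N^{1/3}/24}$. Thus $\mu(\1_{\{R_{12}^2>\delta\}})\le C\delta^3$ for all $N$, and $\mu(R_{12}^4)\le\delta\chi+C\delta^3$. As $|Q_{12}-R_{12}|\le2\delta^2$, we obtain
\[
\mu(Q_{12}^4)\le C(\delta^3+\delta\chi).
\]

Next, \eqref{eq:symmetry} and \eqref{eq:basic} give
\[
\mu(\eps_1\eps_2Q_{12})=\chi-\frac1N+hq,\qquad \mu(Q_{12}^2)\le\chi+2hq+h^2.
\]
The terms $\chi$ cancel in \eqref{eq:cavity2}. Since $hq\le\delta^2\sqrt\chi\le\delta^3+\delta\chi$, we are left with
\[
\mu(Q_{12}Q_{13}Q_{23})\le\frac1N+hq+h^2+C\mu(Q_{12}^4)\le C(\delta^3+\delta\chi).
\]

Finally, $Q$ defines a positive semidefinite integral operator on the $L^2$ space of the Gibbs measure. The trace of its cube is $\la Q_{12}Q_{13}Q_{23}\ra$. Testing against the constant function shows that its top eigenvalue is at least $\la Q_{12}\ra\ge0$. Hence $\la Q_{12}\ra^3\le\la Q_{12}Q_{13}Q_{23}\ra$, and the lemma follows from $m\le\la Q_{12}\ra+\delta^3$.
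\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
For every $A>0$ we have $m^2\le m^3/(A\delta)+A^2\delta^2$. Taking $A$ to be a large constant, Lemma~\ref{lem:cubic} and Jensen's inequality give a universal $C_0$ such that
\begin{equation}\label{eq:m2}
q^2\le\E[Lm^2]\le\chi/8+C_0\delta^2,\qquad 0\le h\le\delta^2.
\end{equation}
Apply \eqref{eq:square} with $S=R$ and $T=NR$. For $\xi=\sigma/\sqrt N$ we have $\|\la\xi\otimes\xi\ra\|^2=\la R_{12}^2\ra$ and $\|\la\xi\ra\otimes\la\xi\ra\|=m$. Using $\|x-y\|^2\ge\frac12\|x\|^2-\|y\|^2$, then \eqref{eq:m2}, and then the monotonicity of $\chi$, we get
\[
\frac{q'(h)}N\ge\frac\chi2-\E[Lm^2]\ge\frac\chi2-2\E[Lm^2]+q^2\ge\frac{\chi(0)}4-2C_0\delta^2+q^2.
\]
If $\chi(0)\le8C_0\delta^2$, we are done. Otherwise define $\omega>0$ by $\omega^2=\chi(0)/4-2C_0\delta^2$. Then $q'\ge N(\omega^2+q^2)$, that is,
\[
\frac d{dh}\arctan\frac{q(h)}\omega\ge N\omega,\qquad 0\le h\le\delta^2.
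\]
Integration gives $N\omega\delta^2\le\pi$. Thus $\omega\le\pi\delta$, and $\chi(0)\le(8C_0+4\pi^2)\delta^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:SK}]
By Lemma~\ref{lem:derivative} with $T=NR^2/2$, and by Proposition~\ref{prop:upper},
\[
B'(t)=\frac N4\mu(R_{12}^2)\le\frac C\delta.
\]
Combining this with the bound on $B(1-\delta)$ from Lemma~\ref{lem:reduction} yields
\begin{equation}\label{eq:entropy}
B(1)\le B(1-\delta)+C\le\frac1{12}\log N+C.
\end{equation}
Now \eqref{eq:sandwich} gives $\Var(F_N(\beta_c))\le\frac16\log N+C$.
\end{proof}

\subsection{Proof of the lower bound}\label{sec:lower}

We now take $n=-1$ and $h=0$, and normalize $\mu$ to the probability measure
\[
\nu(f)=\frac{\E[L_t^{-1}\la f\ra]}{\E L_t^{-1}}.
\]
By homogeneity, \eqref{eq:symmetry} and \eqref{eq:cavity1} hold for $\nu$ as well.

\begin{proposition}\label{prop:lower}
For $0\le t\le1$, we have $N\nu(R_{12}^2)\ge(1-t+C\delta)^{-1}$.
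\end{proposition}

\begin{proof}
Abbreviate $R=R_{12}$, $\rho=\rho_{12}$, $\eps=\eps_1\eps_2$ and $\chi=\nu(R^2)$, so that $R=\rho+\eps/N$. By \eqref{eq:basic}, both $\nu(\rho^2)$ and $1/N$ are at most $\chi$. Let
\[
\varphi(x)=\max\{-\delta,\min\{x,\delta\}\}.
\]
As $\varphi$ is nondecreasing, $\eps(\varphi(R)-\varphi(\rho))$ is always nonnegative. It equals $1/N$ when $|R|,|\rho|\le\delta$. Hence
\[
\eps\bigl(\varphi(R)-\varphi(\rho)\bigr)\ge\frac1N\Bigl(1-\frac{R^2+\rho^2}{\delta^2}\Bigr)=\frac1N-\delta(R^2+\rho^2).
\]
Average this inequality, use \eqref{eq:symmetry}, and then use \eqref{eq:cavity1} with $Q_{12}=t\rho$. We find
\[
\nu\bigl(R\varphi(R)\bigr)\ge\frac1N-2\delta\chi+\nu\bigl(\eps\varphi(\rho)\bigr)\ge\frac1N-C\delta\chi+t\,\nu\bigl(\rho\varphi(\rho)\bigr).
\]
The function $x\varphi(x)$ is $2\delta$-Lipschitz, so replacing $\rho$ by $R$ in the last term costs at most $2\delta/N\le2\delta\chi$. Since $x\varphi(x)\le x^2$, it follows that
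\[
\frac1N\le(1-t)\,\nu\bigl(R\varphi(R)\bigr)+C\delta\chi\le(1-t+C\delta)\chi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:SK}]
Formula \eqref{eq:derivative} with $n=-1$, $k=0$ and $T=NR^2/2$, together with Proposition~\ref{prop:lower}, gives
\[
\frac d{dt}\log\E L_t^{-1}=\frac N2\nu(R_{12}^2)\ge\frac1{2(1-t+C\delta)}.
\]
Since $L_0=1$, integrating over $[0,1]$ yields
\[
\log\E L_1^{-1}\ge\frac12\log\frac1{C\delta}\ge\frac16\log N-C.
\]
By \eqref{eq:sandwich} and \eqref{eq:entropy},
\[
\Var\bigl(F_N(\beta_c)\bigr)\ge2\Bigl(\frac16-\frac1{12}\Bigr)\log N-C=\frac16\log N-C.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
E.~Abbe and E.~Boix-Adser\`a, An information-percolation bound for spin synchronization on general graphs, \emph{Ann. Appl. Probab.} \textbf{30} (2020), 1066--1090.

\bibitem{AiBa}
M.~Aizenman and D.~J. Barsky, Sharpness of the phase transition in percolation models, \emph{Comm. Math. Phys.} \textbf{108} (1987), 489--526.

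\bibitem{Asp}
T.~Aspelmeier, Free-energy fluctuations and chaos in the Sherrington--Kirkpatrick model, \emph{Phys. Rev. Lett.} \textbf{100} (2008), 117205.

\bibitem{AC}
A.~Auffinger and W.-K. Chen, The Parisi formula has a unique minimizer, \emph{Comm. Math. Phys.} \textbf{335} (2015), 1429--1444.

\bibitem{BM}
J.~Barbier and N.~Macris, The adaptive interpolation method: a simple scheme to prove replica formulas in Bayesian inference, \emph{Probab. Theory Related Fields} \textbf{174} (2019), 1133--1185.

\bibitem{BD}
M.~Bou\'e and P.~Dupuis, A variational representation for certain functionals of Brownian motion, \emph{Ann. Probab.} \textbf{26} (1998), 1641--1659.

\bibitem{WKChen}
W.-K. Chen, A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{62} (2026), no.~1; arXiv:2311.08351.

\bibitem{CL}
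W.-K. Chen and W.-K. Lam, Order of fluctuations of the free energy in the SK model at critical temperature, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{16} (2019), 809--816.

\bibitem{YChen}
Y.~Chen, Gaussian convexity principles for sharp moderate deviations of Gaussian maxima and critical SK free-energy variance, arXiv:2607.21392 (2026).

\bibitem{DK}
P.~S. Dey and T.~Kang, Fluctuations for the Sherrington--Kirkpatrick spin glass model near the critical temperature, arXiv:2603.05636 (2026).

\bibitem{DEZ}
J.~Ding, R.~Eldan and A.~Zhai, On multiple peaks and moderate deviations for the supremum of a Gaussian field, \emph{Ann. Probab.} \textbf{43} (2015), 3468--3493.

\bibitem{DH}
H.~Du and B.~Huang, Fluctuations of the Sherrington--Kirkpatrick free energy at critical temperature, arXiv:2607.02172 (2026).

\bibitem{Ehr}
A.~Ehrhard, Sym\'etrisation dans l'espace de Gauss, \emph{Math. Scand.} \textbf{53} (1983), 281--301.

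\bibitem{EKJ}
A.~El Alaoui, F.~Krzakala and M.~I. Jordan, Fundamental limits of detection in the spiked Wigner model, \emph{Ann. Statist.} \textbf{48} (2020), 863--885.

\bibitem{JS}
S.~Janson and J.~Spencer, A point process describing the component sizes in the critical window of the random graph evolution, \emph{Combin. Probab. Comput.} \textbf{16} (2007), 631--658.

\bibitem{Mon}
A.~Montanari, Estimating random variables from random sparse observations, \emph{Eur. Trans. Telecommun.} \textbf{19} (2008), 385--403.

\bibitem{PR}
G.~Parisi and T.~Rizzo, Phase diagram and large deviations in the free energy of mean-field spin glasses, \emph{Phys. Rev. B} \textbf{79} (2009), 134205.

\bibitem{Sch}
A.~Schertzer, The order of free energy fluctuations in the critical Sherrington--Kirkpatrick model revisited, arXiv:2606.21360 (2026).

\bibitem{SK}
D.~Sherrington and S.~Kirkpatrick, Solvable model of a spin-glass, \emph{Phys. Rev. Lett.} \textbf{35} (1975), 1792--1796.

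\bibitem{TalI}
M.~Talagrand, \emph{Mean Field Models for Spin Glasses. Volume I: Basic Examples}, Springer, 2011.

\bibitem{TalII}
M.~Talagrand, \emph{Mean Field Models for Spin Glasses. Volume II: Advanced Replica-Symmetry and Low Temperature}, Springer, 2011.

\bibitem{Tierz}
M.~Tierz, Critical free-energy variance in the Sherrington--Kirkpatrick model, arXiv:2610.00011 (2026).

\bibitem{Ust}
A.~S. \"Ust\"unel, Variational calculation of Laplace transforms via entropy on Wiener space and applications, \emph{J. Funct. Anal.} \textbf{267} (2014), 3058--3083.

\end{thebibliography}

\end{document}
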